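\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\LS}{\on{LocSys}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\Eis}{\on{Eis}}
\nc{\Sing}{\on{Sing}}
\nc{\Sym}{\on{Sym}}
\nc{\Rep}{\on{Rep}}
\nc{\Hom}{\on{Hom}}
\nc{\Spec}{\on{Spec}}
\nc{\res}{\on{res}}
\nc{\ord}{\on{ord}}
\nc{\pt}{\mathrm{pt}}
\nc{\Nilp}{\mathrm{Nilp}}
\nc{\cent}{\mathrm{cent}}
\nc{\red}{\mathrm{red}}
\nc{\pr}{\mathrm{prop}}
\nc{\Gm}{{\mathbb G}_m}
\nc{\Ga}{{\mathbb G}_a}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fp}{\mathfrak p}
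\nc{\fm}{\mathfrak m}\nc{\fn}{\mathfrak n}\nc{\fr}{\mathfrak r}
\nc{\fb}{\mathfrak b}\nc{\ft}{\mathfrak t}\nc{\fz}{\mathfrak z}
\nc{\CA}{\mathcal A}\nc{\CB}{\mathcal B}\nc{\CE}{\mathcal E}
\nc{\CF}{\mathcal F}\nc{\CI}{\mathcal I}\nc{\CK}{\mathcal K}
\nc{\CM}{\mathcal M}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}
\nc{\CQ}{\mathcal Q}\nc{\CU}{\mathcal U}\nc{\CV}{\mathcal V}
\nc{\CW}{\mathcal W}\nc{\CZ}{\mathcal Z}
\nc{\bA}{\mathbf A}\nc{\bE}{\mathbf E}\nc{\bH}{\mathbf H}\nc{\be}{\mathbf e}
\nc{\sfp}{\mathsf p}\nc{\sfq}{\mathsf q}
\nc{\wt}{\widetilde}
\nc{\lev}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Bounded generation by Eisenstein series]{Generation by spectral Eisenstein series\\ in a bounded number of steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arinkin and Gaitsgory proved that ind-coherent sheaves with nilpotent singular support on the stack of $G$-local systems on a curve are generated, under colimits, by Eisenstein series of quasi-coherent sheaves. We prove a uniform version. Every object is a retract of one with a filtration of length at most $C(G)(g+1)$, whose graded pieces are direct sums of Hecke translates of such Eisenstein series. Here $g$ is the genus.

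The order of growth is optimal: unless $G$ is a torus, length $g$ does not suffice, and without the Hecke functors no length suffices. We also obtain linear bounds for generation without Hecke functors, and for generation over the reducible locus by proper parabolics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{The question}

\sssec{}
Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $0$. Let $G$ be a non-trivial connected reductive group; as we only work on the spectral side, this is the group called $\check G$ in \cite{AG1}. Let $\LS_G$ be the DG stack of de Rham $G$-local systems on $X$.

A standard parabolic $P$ with Levi quotient $M$ gives maps $\sfp:\LS_P\to\LS_G$ and $\sfq:\LS_P\to\LS_M$, and the functor $\Eis_P=\sfp_*\circ\sfq^!$. This functor sends $\QCoh(\LS_M)$ to the category $\IndCoh_\Nilp(\LS_G)$ of ind-coherent sheaves with nilpotent singular support.

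\sssec{}
The main theorem of Arinkin and Gaitsgory, \cite[Theorem 13.3.6]{AG1}, says that the objects of $\IndCoh_\Nilp(\LS_G)$ supported on reducible local systems are generated by Eisenstein series from proper parabolics. They deduce that the whole category is generated by the objects
$$\Eis_P(\CE),\qquad \CE\in\QCoh(\LS_M),$$
where now $P=G$ is allowed (\cite[Corollary 13.3.10]{AG1}).

Here ``generated'' allows arbitrary colimits. The proof shows that a right adjoint is conservative, and gives no information on the number of steps needed to reach a given object. We will determine in what sense this number is bounded, and how the bound grows with the genus.

\ssec{Statement of the results}

\sssec{}
For a class $\bA$ of objects in a DG category, let $\lev{\bA}{n}$ consist of the retracts of objects that have a filtration with $n$ graded pieces, each a finite direct sum of shifts of members of $\bA$. We have $\lev{\lev{\bA}{n}}{n'}\subset\lev{\bA}{nn'}$.

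Fix a point $x\in X$. Restriction to $x$ is a map $\LS_G\to\pt/G$, so a representation $V$ of $G$ defines the Hecke functor $\CF\mapsto V\otimes\CF$. We introduce the following classes:
\begin{itemize}
\item $\bE$ consists of the direct sums of objects $\Eis_P(\CE)$ with $\CE\in\QCoh(\LS_M)$;
\item $\bH$ consists of the direct sums of objects $V\otimes\Eis_P(\CE)$ with $\CE\in\QCoh(\LS_M)$;
\item $\bH^\pr\subset\bH$ is obtained by allowing only proper parabolics;
\item $\bE^c$ and $\bH^c$ are obtained by allowing only finite sums, finite-dimensional $V$, and perfect $\CE$.
\end{itemize}

For each $P$ fix a cocharacter $\lambda_P$ with centralizer $M$, such that $\fp$ is the sum of the non-negative weight spaces in $\fg$; take $\lambda_G$ trivial. Embed $\LS_G$ into the stack of connections with at most a simple pole at $x$, which is smooth along the image. The direct image of $\CF\in\Coh(\LS_G)$ is then perfect, and $\lambda_P$ acts on its fiber at any local system induced from $M$. The \emph{width} $w(\CF)$ is the largest absolute value of a weight arising in this way, over all $P$. It is finite by quasi-compactness.

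\begin{thm}\label{t:main}
There exists an integer $C$, depending only on $G$, with the following properties for every curve $X$.

\smallskip
\noindent{\em(a)} $\IndCoh_\Nilp(\LS_G)=\lev{\bH}{C(g+1)}$ and $\Coh_\Nilp(\LS_G)=\lev{\bH^c}{C(g+1)}$.

\smallskip
\noindent{\em(b)} Every $\CF\in\Coh_\Nilp(\LS_G)$ belongs to $\lev{\bE^c}{C(g+1+w(\CF))}$.
\end{thm}

The dependence on $g$ in (a), and the dependence on $w(\CF)$ in (b) for a fixed curve, are optimal up to a constant factor:

\begin{thm}\label{t:sharp}
Suppose that $G$ is not a torus. For every $X$ there exists $\CF_0\in\Coh_\Nilp(\LS_G)$ with the following properties.

\smallskip
\noindent{\em(a)} $\CF_0\notin\lev{\bH}{g}$.

\smallskip
\noindent{\em(b)} There exist a constant $C'$ and finite-dimensional representations $V_j$, $j\geq1$, such that $w(V_j\otimes\CF_0)\leq C'j$, while $V_j\otimes\CF_0\notin\lev{\bE}{n}$ for $n\leq j/C'$. In particular, no class $\lev{\bE}{n}$ contains $\Coh_\Nilp(\LS_G)$.
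\end{thm}

\sssec{}
Let $i:\LS_G^\red\hookrightarrow\LS_G$ be the locus of reducible local systems, with its reduced structure. For $\CF\in\IndCoh_\Nilp(\LS_G)$, let $\tau(\CF)$ be the least $n$ with $\CF\in\lev{i_*\IndCoh(\LS_G^\red)}{n}$. It measures the thickness of $\CF$ along the reducible locus. Let $\ell(\CF)$ be the least $n$ with $\CF\in\lev{\bH^\pr}{n}$. Either number may be infinite.

\begin{thm}\label{t:red}
There exists a constant $C''$, depending on $G$ and $X$, such that for all $\CF$,
$$\tau(\CF)\leq C''\ell(\CF)\quad\text{and}\quad\ell(\CF)\leq C''\tau(\CF).$$
\end{thm}

This contains \cite[Theorem 13.3.6]{AG1}, which we do not use. Indeed, $\tau$ is finite on coherent objects supported on $\LS_G^\red$, and for finite-dimensional $V$ the object $V\otimes\Eis_P(\CE)$ has a finite filtration by Eisenstein series from $P$.

\sssec{}
Let $\on{CT}_P:\IndCoh_\Nilp(\LS_G)\to\QCoh(\LS_M)$ be the right adjoint of $\Eis_P$. By \cite{AG1}, these functors jointly detect the vanishing of objects. Theorem \ref{t:main} gives a statement about morphisms:

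\begin{cor}
Call a morphism $f$ in $\IndCoh_\Nilp(\LS_G)$ a ghost if $\on{CT}_P(V\otimes f)=0$ for all $P$ and $V$. Then any composition of $C(g+1)$ ghosts is zero.
\end{cor}

\begin{proof}
By adjunction, a ghost is killed by $\Hom(\CF,-)$ for $\CF\in\bH$. By induction, a composition of $n$ ghosts is killed by $\Hom(\CF,-)$ for $\CF\in\lev{\bH}{n}$. Take $\CF$ to be the source of the composition.
\end{proof}

\begin{rem}
The proof also shows that the first equality of Theorem \ref{t:main}(a) holds for all of $\IndCoh(\LS_G)$, if the singular support of $\CE$ is allowed to lie in the center of $\fm$. Through the geometric Langlands equivalence and its compatibility with Hecke and Eisenstein functors \cite{GLC}, our theorems become statements about building D-modules on the stack of bundles from Eisenstein series of tempered ones.
\end{rem}

\begin{rem}
We determine orders of growth, not constants. Our $C$ comes from the Nullstellensatz and a Noetherian induction. We do not know its best value, nor whether Theorem \ref{t:main}(b) is sharp when $g$ and $w(\CF)$ grow together.
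\end{rem}

\ssec{Earlier work and the method}

\sssec{}
The generation theorem was strengthened to a gluing theorem by Arinkin and Gaitsgory \cite{AG2}, and Beraldo \cite{Be} identified the essential image of the gluing functor. Bu, P\u{a}durariu and Toda \cite{BPT} construct semiorthogonal decompositions of $\Coh(\LS_G)$ by parabolic induction, and Bertoloni Meli and Koshikawa \cite{BK} treat the stack of $L$-parameters. The pieces in these results are sheaves on formal completions, or categories defined by weight or orthogonality conditions. To our knowledge, no uniform bound in terms of the generators of \cite{AG1} was known.

\sssec{}
The proof of Theorem \ref{t:main} has two parts. In Sect. \ref{s:nilp} we build any object, in a number of steps independent of $g$, from objects that live on thickenings of order $O(g+1)$ of certain loci attached to the parabolics. This is a descendability statement in the sense of Mathew \cite{Ma}, modelled on Carlson's theorem on induction from elementary abelian subgroups \cite{Ca}. The Jacobian ideal is used to bound generation time in \cite{BFK}, and Lemma \ref{l:jac} is a form of the exponentiated Atiyah class of \cite{KP}. The Koszul complex argument on a blow-up is the one behind the derived Brian\c{c}on--Skoda theorem, \cite[Theorem 2.2]{MMRS}.

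In Sect. \ref{s:weights} we filter an object on such a thickening by the weights of $\lambda_P$. This is a variant of the weight decompositions of Teleman \cite{Te} and Halpern-Leistner \cite{HL}. To obtain a bound independent of the object, we apply it to an integral kernel on the square of the scheme of framed local systems.

Sect. \ref{s:framed} contains the geometric preliminaries. The upper bounds are assembled in Sect. \ref{s:upper}, and Theorem \ref{t:sharp} is proved in Sect. \ref{s:lower}.

\ssec{Conventions}

\sssec{}
We follow the conventions of \cite{AG1}, but omit the superscript ``$\IndCoh$'' from direct and inverse images. Functors, fibers and fiber products are derived. On the stacks that appear below, the compact objects of $\IndCoh$ are the coherent ones \cite{DG}. If a compact object lies in the subcategory generated under colimits by some compact objects, then it lies in the thick subcategory that they generate \cite{Ne}.

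We identify $\fg^*$ with $\fg$ by an invariant form. The number of positive roots is $\nu$. For a parabolic $P$, we write $\fn_P$ for the nilradical of $\fp$ and $\fr_P=\fz(\fm)\oplus\fn_P$ for its radical. ``Weight'' means weight of $\lambda_P$ unless stated otherwise, and $\fg_i$ is the weight $i$ subspace of $\fg$.

\section{Framed local systems}\label{s:framed}

In this section we embed the scheme of framed local systems into a smooth space, compatibly with parabolic reductions, and recall the action of cohomological operators.

\ssec{The ambient space}

\sssec{}
For $H=G,P,M$, let $\CU_H$ be the stack of $H$-bundles with a trivialization at $x$ and a connection with at most a simple pole at $x$. Let $Z_H$ be the zero fiber of $\res:\CU_H\to\fh$. Then $\LS_H=Z_H/H$, see \cite[Sect. 10.6]{AG1}. For reductive $H$, the space $Z_H$ is a DG scheme whose underlying classical scheme is quasi-projective (\cite[Sects. 6 and 9]{Si} and the Lefschetz principle). We write $Z=Z_G$.

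The tangent complex of $\CU_H$ at $\sigma$ is $\mathsf C(\fh_\sigma)[1]$, where
$$\mathsf C(E)=\Gamma\bigl(X,\,E(-x)\overset{\nabla}\to E\otimes\omega_X(x)\bigr).$$
If $E$ has no pole, then $H^0\mathsf C(E)=0$, because a horizontal section that vanishes at $x$ is zero. By Serre duality $H^2\mathsf C(E)=0$, and so $\dim H^1\mathsf C(E)=2g\on{rk}(E)$.

Thus $\CU_H$ is smooth of dimension $2g\dim H$ near $Z_H$. There its automorphism groups are finite. They are also unipotent, since the characteristic polynomial of an automorphism is constant along $X$. So $\CU_H$ is an algebraic space near $Z_H$.

\begin{lem}\label{l:geom}\hfill

\smallskip
\noindent{\em(a)} The map $\sfq:Z_P\to Z_M$ is affine and quasi-smooth, and the cone of $\CO\to\sfq_*\CO$ has negative weights.

\smallskip
\noindent{\em(b)} There exist a $G$-stable quasi-compact neighborhood $U$ of $Z$ in $\CU_G$, and $P$-stable neighborhoods $U_P$ of $Z_P$ in $\CU_P$, such that each $U_P\to U$ is a closed embedding of smooth algebraic spaces. In particular, $Z_P\to Z$ is a closed embedding.
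\end{lem}

\begin{proof}
Filter the unipotent radical of $P$ by normal subgroups with successive quotients $\fg_i$, $i>0$. Lifting a point through the $i$-th step is controlled by $\mathsf C((\fg_i)_\sigma)$. Hence, over a neighborhood of $Z_M$, the map $\CU_P\to\CU_M$ is an iterated torsor for the vector bundles $H^1\mathsf C((\fg_i)_\sigma)$, which have positive weights. In the preimage of $Z_M$, the space $Z_P$ is the zero fiber of an equivariant map to $\fn_P$. This proves (a).

For (b), start with any $G$-stable quasi-compact neighborhood $U$ that is a smooth algebraic space. Choose a representation $V$ with a line whose stabilizer is $P$. A point of $\CU_P$ defines a $\nabla$-stable line subbundle $L\subset V_\sigma$. Let $U_P$ be the part of the preimage of $U$ where $\deg L=0$. It is separated and of finite type over $U$.

In a family over a discrete valuation ring, $L$ specializes to a subsheaf whose saturation is $\nabla$-stable, of some degree $a\geq0$. By the residue theorem, $-a$ is an eigenvalue of the residue on $V$. Since $U$ is quasi-compact, $a$ is bounded by some $a_0$. Remove from $U$ the closed subset where one of $-1,\dots,-a_0$ is an eigenvalue. Then always $a=0$, so the reduction extends, and $U_P\to U$ is proper.

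The preimage of $Z$ is set-theoretically $Z_P$, along which $U_P$ is smooth. The classical fiber over a point of $Z$ is empty or a reduced point, because a horizontal reduction is determined by its value at $x$. So (b) holds away from a $P$-stable closed subset of $U$ disjoint from $Z$. The $G$-saturation of this subset is closed, as $G/P$ is proper. We remove it, and repeat for each $P$.
\end{proof}

The filtration used in (a) also shows that the relative dualizing complex of $\LS_P\to\LS_M$ is pulled back from $\LS_M$. So we may replace $\sfq^!$ by $\sfq^*$ without changing any of our classes.

\ssec{Cohomological operators}

\sssec{}
Set $W=U\times\fg$, with $\Gm$ dilating the second factor. For $H\subset G$ set $\CW_H=W/(H\times\Gm)$. By \cite[Sect. 9.3]{AG1}, the category
$$\IndCoh(Z/H)\simeq\Rep(H)\underset{\Rep(G)}\otimes\IndCoh(\LS_G)$$
is a module over $\QCoh(\CW_H)$, compatibly with change of $H$. Objects of $\QCoh(U/H)$ act through their restriction to $Z/H$, and characters of $\Gm$ act by even shifts. Perfect objects preserve coherence.

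We have $\Sing(Z)\subset W$. For a closed conical $H$-stable subset $Y\subset W$, the colocalization $\Psi_Y$ onto objects with singular support in $Y$ is the action of the local cohomology of $\CO$ along $Y$ (\cite[Corollary 9.3.3]{AG1}). In particular, the singular support of $\CQ\otimes\CF$ lies in the intersection of the support of $\CQ$ with the singular support of $\CF$.

\sssec{}
Let $\CV$ be the vector bundle $T_U(-1)\oplus(\fg\otimes\CO)$ on $\CW_G$. Its rank is
$$r=(2g+1)\dim G.$$
Define $s:\CV\to\CO$ at a point $(u,A)\in W$ by
$$s(v,a)=\langle d\res(v),A\rangle+\langle\res(u),a\rangle.$$
The classical zero scheme of $s$ on $W$ is, by definition, $\Sing(Z)$. By \cite[Corollary 10.4.7]{AG1}, its points over any classical ring are the pairs $(\sigma,A)$, where $\sigma$ is a framed local system and $A$ extends to a horizontal section of $\fg_\sigma$.

Let $\on{Kos}(s)=\Sym^r(\on{Cone}(s))$ be the Koszul complex of $s$.

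\begin{lem}\label{l:jac}
For $\CF$ in $\IndCoh(Z)$ or in $\IndCoh(\LS_G)$, the map $\CF\to\on{Kos}(s)\otimes\CF$ admits a left inverse.
\end{lem}

\begin{proof}
We first show that $s\otimes\CF=0$. An object of $\IndCoh(\LS_G)$ is functorially a retract of its tensor product with $\CO(G)$. So pullback to $Z$ detects zero morphisms, and we can work on $Z$. The second component of $s$ acts by zero because $\res$ is null-homotopic on $Z$.

The first component acts as
$$T_U\otimes\CF[-2]\overset{d\res}\longrightarrow\fg\otimes\CF[-2]\overset{\chi}\longrightarrow\CF.$$
By the construction in \cite[Sect. 5.3]{AG1}, the operator $\chi$ is given by a map of kernels, pushed forward from $Z\times_UZ\simeq(\pt\times_\fg\pt)\times Z$. Its Serre dual is the class $\Delta_*\CO_Z\to\Delta_*T^*(Z/U)[1]$ of the first neighborhood of the diagonal in $Z\times_UZ$. By naturality with respect to $Z\times_UZ\to Z\times Z$, this class factors through $\Delta_*T^*(Z)[1]$. It is therefore killed by the connecting map $T^*(Z/U)\to T^*(U)|_Z[1]$, which is the shifted dual of $d\res$.

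Thus $\CF\to\on{Cone}(s)\otimes\CF$ has a left inverse for every $\CF$. By iteration, so does $\CF\to\on{Cone}(s)^{\otimes r}\otimes\CF$. Finally, $\CO\to\on{Cone}(s)^{\otimes r}$ factors through the direct summand $\Sym^r(\on{Cone}(s))$.
\end{proof}

\section{A nilpotence theorem}\label{s:nilp}

In this section we reduce to objects that live on thickened parabolic loci, with control of the order of thickening.

\ssec{The statement}

\sssec{}
Let $Y_P=U_P\times\fr_P$. This is a smooth closed $P$-stable subspace of $W$. Let $Y_P^{(N)}$ be the subspace cut out by the $N$-th power of its ideal. Set
$$\wt Y_P=G\times^PY_P\subset W\times G/P,$$
and define $\wt Y^{(N)}_P$ in the same way. Write $\pi_P$ for either of the maps $\CW_P\to\CW_G$ and $Z/P\to\LS_G$. Define perfect objects on $\CW_G$ by
$$\CA_N=\prod_P(\pi_P)_*\CO_{Y_P^{(N)}},\qquad\CI_N=\on{Fib}(\CO\to\CA_N).$$

\begin{thm}\label{t:nilp}
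There exist positive integers $m$ and $c$, depending only on $G$, such that for $N=cr$ and every $\CF\in\IndCoh(\LS_G)$, the map $\CI_N^{\otimes m}\otimes\CF\to\CF$ is zero.
\end{thm}

\ssec{Adapted parabolics}

\sssec{}
We say that a parabolic $P'$, not necessarily standard, is \emph{adapted} to $A\in\fg$ if $A\in\fr_{P'}$ and $P'$ contains the centralizer of $A$ in $G$. This is a constructible condition on the pair $(A,P')$.

\begin{lem}\label{l:adapted}
Let $k'/k$ be a field extension. If $A\in\fg\otimes k'$ lies in a Borel subalgebra defined over $k'$, then it has an adapted parabolic defined over $k'$.
\end{lem}

\begin{proof}
Write $A=A_s+A_n$. The element $A_s$ lies in the Lie algebra of a split maximal torus. So its centralizer $L$ is a Levi subgroup of a parabolic $Q$ defined over $k'$. The Jacobson--Morozov parabolic of $A_n$ in $L$ is defined over $k'$, contains the centralizer of $A_n$ in $L$, and has $A_n$ in its nilradical. Its preimage in $Q$ is adapted to $A$.
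\end{proof}

\begin{lem}\label{l:S}
There exist an irreducible $\Gm$-variety $S$, an equivariant proper generically finite surjection $S\to\fg$, and $\Gm$-invariant maps $\phi_j:S\to G/P_j$, $j=1,\dots,m$, with the following property. For each $\xi\in S(k)$, one of the parabolics $\phi_j(\xi)$ is adapted to the image $A_\xi$ of $\xi$ in $\fg$.
\end{lem}

\begin{proof}
The variety $\Sigma=G\times^B\mathbb P(\fb)$ is proper, generically finite and surjective over $\mathbb P(\fg)$. For a scheme-theoretic point $\eta\in\Sigma$, Lemma \ref{l:adapted} gives a $k(\eta)$-point of some $G/P$. Since $G/P$ is covered by affine spaces, this point extends to a map from a neighborhood of $\eta$. The values of that map are adapted on a dense open subset of the closure of $\eta$.

By Noetherian induction we obtain finitely many rational maps, such that at each point of $\Sigma$ one of them is defined and adapted. Let $S$ be the total space of the pullback of $\CO_{\mathbb P(\fg)}(-1)$ to the closure of their joint graph. To handle the zero section, add the map $S\to G/G$ to the list.
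\end{proof}

From now on $S$, $m$ and $\phi_j$ are fixed. They do not depend on $X$.

\ssec{An inequality that is uniform in the genus}

\sssec{}
Let $J$ be the ideal generated by $s$ on $U\times S$. Let $J_j$ be the inverse image of the ideal of $\wt Y_{P_j}$ under the map $U\times S\to W\times G/P_j$ given by $\phi_j$.

\begin{prop}\label{p:loj}
There exists an integer $c\geq1$, depending only on $G$, such that along every arc $\Spec k[\![t]\!]\to U\times S$ we have
$$\ord(J)\leq c\sum_{j=1}^m\ord(J_j).$$
\end{prop}

\begin{proof}
Consider the scheme $G^m\times S$, with points $(\gamma_1,\dots,\gamma_m,\xi)$. Let $I$ be the ideal that expresses the condition that every $\gamma_j$ centralizes $A_\xi$. Let $I_j$ be the ideal that expresses the conditions $\gamma_j\in\phi_j(\xi)$ and $A_\xi\in\fr_{\phi_j(\xi)}$. By Lemma \ref{l:S} and the Nullstellensatz, there exists $c\geq1$ with
\begin{equation}\label{e:null}
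(I_1\cdots I_m)^c\subset I.
\end{equation}

Consider an arc $(\sigma,\xi)$. Set $n_j=\ord(J_j)$, and let $n\leq\ord(J)$ be a positive integer. We must show that $n\leq c\sum n_j$, so we can assume that $n_j<n$ for all $j$.

Over $R=k[t]/t^n$, the pair $(\sigma,A_\xi)$ is a point of $\Sing(Z)$. Regard $\sigma$ as a framed local system over $k$ for the Weil restriction $\on{Res}_{R/k}(G)$. Let $\Gamma\subset G(R)$ be the group of $k$-points of its differential Galois group. Since $A_\xi$ is horizontal, $\Gamma$ centralizes $A_\xi$ modulo $t^n$.

The differential Galois group is reduced. Therefore, if $\Gamma$ lies in $\phi_j(\xi)$ modulo $t^{n_j+1}$, then to that order $\sigma$ has a horizontal reduction with value $\phi_j(\xi)$ at $x$. On the other hand, modulo $t^{n_j+1}$ the arc does not map to $\wt Y_{P_j}$. So, to that order, either $A_\xi\notin\fr_{\phi_j(\xi)}$ or $\Gamma\not\subset\phi_j(\xi)$. In both cases there exists $\gamma_j\in\Gamma$ for which the conditions that define $I_j$ fail modulo $t^{n_j+1}$.

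Lift the elements $\gamma_j$ to $G(k[\![t]\!])$. Along the resulting arc in $G^m\times S$ we have $\ord(I)\geq n$ and $\ord(I_j)\leq n_j$. Now apply \eqref{e:null}.
\end{proof}

\ssec{Proof of Theorem \ref{t:nilp}}

\sssec{Step 1}
As in Lemma \ref{l:jac}, we can pull back to $Z$. We can also treat the connected components of $U$ separately, so assume that $U$ is connected. All constructions below are $\Gm$-equivariant.

If $\CM$ is an $\CA_N$-module on $W$, then $\CM\to\CA_N\otimes\CM$ splits, so $\CI_N\otimes\CM\to\CM$ is zero. By induction, $\CI_N^{\otimes m}\otimes\CQ\to\CQ$ is zero whenever $\CQ$ is an extension of $m$ such modules. It suffices to find a $\CQ$ of this kind for which $\CF$ is a retract of $\CQ\otimes\CF$.

\sssec{Step 2}
By functorial resolution of singularities \cite{Kol}, there is a smooth proper birational model $W'$ of $U\times S$ on which each of the ideals $J$, $J_j$ becomes invertible or is zero. The map $b:W'\to W$ is proper, surjective and generically finite. The Jacobian $\CO_{W'}\to b^!\CO_W$ and the trace give a map $b_*\CO_{W'}\to\CO_W$, whose composition with the unit is $\deg(b)$. Hence $\CO_W\to b_*\CO_{W'}$ splits.

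If some $J_j$ is zero, then $b$ factors through $\wt Y_{P_j}$, and we take $\CQ=b_*\CO_{W'}$. Otherwise $J\neq0$ by Proposition \ref{p:loj}. Write $J\CO_{W'}=\CO(-D)$ and $J_j\CO_{W'}=\CO(-D_j)$. Apply Proposition \ref{p:loj} to an arc transversal to a component of $D$ at a general point. We obtain $D\leq c\sum D_j$, and so
$$rD\leq D':=N(D_1+\dots+D_m).$$

Set $\CQ=b_*\CO_{D'}$. The sheaf $\CO_{D'}$ has a filtration whose $j$-th graded piece is a line bundle on $ND_j$, and $ND_j\to W$ factors through $\wt Y^{(N)}_{P_j}$. Thus $\CQ$ is an extension of $m$ modules over $\CA_N$.

\sssec{Step 3}
On $W'$ we have a map of complexes in degrees $-1$ and $0$,
$$[b^*\CV\to\CO(-D)]\longrightarrow[b^*\CV\to\CO].$$
The source is quasi-isomorphic to $\CV'[1]$ for a vector bundle $\CV'$ of rank $r-1$, so its $r$-th symmetric power is acyclic. The degree $0$ term of that power is $\CO(-rD)$. Hence the composition $\CO(-rD)\to\CO\to b^*\on{Kos}(s)$ is zero, and $\CO\to b^*\on{Kos}(s)$ factors through $\CO_{D'}$.

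Push forward and use the splitting of Step 2. We find that $\CO_W\to\on{Kos}(s)$ factors through $\CQ$. By Lemma \ref{l:jac}, $\CF$ is a retract of $\CQ\otimes\CF$. \qed

\section{The weight filtration}\label{s:weights}

In this section we fix $P$, and show that a coherent object with singular support in $Y_P$ has a filtration by Eisenstein series, with one graded piece for each weight.

\ssec{Weight estimates}

\sssec{}
Let $d\in\{1,2\}$. Consider the quotients by the diagonal actions
$$\CZ_M=Z_M^d/M\overset{\sfq}\longleftarrow\CZ_P=Z_P^d/P\overset{\sfp}\longrightarrow\CZ=Z^d/P,$$
and set $\be=\sfp_*\circ\sfq^*$. This functor preserves coherence. For $d=1$, the composition $(\pi_P)_*\circ\be$ is $\Eis_P$, up to a twist of the argument by a shifted line bundle.

The subscript ``$\cent$'' will mean that the singular support lies in $Z_M^d\times\fz(\fm)^d$. The central cocharacter $\lambda_P$ acts trivially on $Z_M$, so $\Coh_\cent(\CZ_M)$ is the direct sum of its subcategories of pure weight.

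For $\CK\in\Coh(\CZ)$ and $u\in Z_M^d(k)$, let $\CK_u$ be the fiber at $u$ of the direct image of $\CK$ in $U^d$. Let $\|\CK\|$ be the largest absolute value of a weight of some $\CK_u$. Thus $w(\CF)=\max_P\|\pi_P^*\CF\|$. For a perfect object $\CQ$ on $\CW_P$, define $\|\CQ\|$ in the same way, using the fibers at the points $(u,0)$ with $u\in Z_M(k)$. When $d=2$, we let $\CQ$ act through the first factor.

Let $h$ be the largest weight on $\fg$ of any of our chosen cocharacters. For $u\in Z_M(k)$ we have $T_uU=\bigoplus_iH^1\mathsf C((\fg_i)_u)$. So the $r$-dimensional space $T_uU\oplus\fg$ has weights in $[-h,h]$.

\begin{lem}\label{l:est}\hfill

\smallskip
\noindent{\em(a)} $\|\CQ\otimes\CK\|\leq\|\CQ\|+\|\CK\|$.

\smallskip
\noindent{\em(b)} $\|\CO_{Y_P^{(N)}}\|\leq(N+r)h$ and $\|\pi_P^*\CI_N\|\leq(N+r)h$.

\smallskip
\noindent{\em(c)} The object $\Delta_*\omega_Z\in\Coh(Z^2/P)$ satisfies $\|\Delta_*\omega_Z\|\leq rh$.
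\end{lem}

\begin{proof}
(a) Regard $\CQ$ as a graded module over $\CO_U\otimes\Sym(\fg)$, and filter it by the degree of its generators. The graded pieces are the pullbacks of the homogeneous components of $\CQ|_{U\times\{0\}}$. Up to shifts, these act through $\QCoh(U/P)$, and the projection formula applies.

(b) Let $P'$ be any standard parabolic, and let $(u,0,y)\in\wt Y_{P'}$ be fixed by $\lambda_P$. Since $\wt Y_{P'}\to G/P'$ is smooth, the normal space $\CN$ at this point is a quotient of $T_uU\oplus\fg$. The fiber of the structure sheaf of $\wt Y_{P'}^{(N)}$ is filtered by shifts of $\Sym^a(\CN^*)\otimes\Lambda^{a'}(\CN^*)$, with $a<N$ and $a'\leq r$. So its weights are bounded by $(N+r)h$ in absolute value. The same computation proves the first inequality.

For the second we must take cohomology along $G/P'$. If an equivariant perfect complex on a smooth projective $\Gm$-variety has weights $\leq a$ at all fixed points, then so does its cohomology (cf. \cite[Sect. 2]{Te}). Indeed, its local cohomology along a Bia\l ynicki-Birula stratum is filtered by the cohomologies of the fixed component, with coefficients in the complex tensored by bundles of non-positive weight. The inverse action gives the lower bound.

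(c) The shifted line bundle $\omega_Z$ has weight $0$ at $u$, since $\det(T_uU)$ and $\det(\fg)$ do. The fibers off the diagonal vanish. The fiber at $(u,u)$ is filtered by shifts of $\Lambda^a(T^*_uU)\otimes\Lambda^{a'}(\fg^*)$.
\end{proof}

\ssec{Construction of the filtration}

\begin{prop}\label{p:filt}
Let $\CK\in\Coh(\CZ)$ have singular support in $Y_P^d$. Then $\CK$ has a filtration with graded pieces $\be(\CE_i)$, $|i|\leq\|\CK\|$, where $\CE_i\in\Coh_\cent(\CZ_M)$ has weight $i$.
\end{prop}

The proof occupies the rest of this subsection.

\sssec{Step 1}
The singular codifferentials of $\sfp$ and $\sfq$ are induced by $\fg\to\fg/\fn_P$ and $\fm\hookrightarrow\fg/\fn_P$. The preimage of $\fz(\fm)$ in $\fg$ is $\fr_P$.

The functor $\sfq_*$ is conservative on $\QCoh$, since $\sfq$ is an affine map followed by a unipotent gerbe. Hence, by \cite[Proposition 8.4.14]{AG1}, $\sfq^*\IndCoh_\cent(\CZ_M)$ generates the category of objects on $\CZ_P$ with singular support in $\fz(\fm)^d$. By \cite[Proposition 8.4.19]{AG1}, the direct images of such objects generate the category of objects on $\CZ$ with singular support in $Y_P^d$.

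The category $\IndCoh_\cent(\CZ_M)$ is compactly generated by \cite[Corollary 9.2.7]{AG1}. We conclude that $\CK$ lies in the thick subcategory generated by $\be(\Coh_\cent(\CZ_M))$.

\sssec{Step 2}
Let $\CE,\CE'\in\Coh(\CZ_M)$ have weights $i\geq i'$. We claim that
\begin{equation}\label{e:sod}
\Hom^\bullet(\CE,\CE')\overset{\sim}\longrightarrow\Hom^\bullet(\be(\CE),\be(\CE')).
\end{equation}
In particular, the right-hand side vanishes for $i>i'$.

The cone of $\CO\to\sfq_*\CO$ has negative weights. This follows from Lemma \ref{l:geom}(a) and the fact that $\fn_P^*$ has negative weights. Hence $\Hom^\bullet(\CE,\CE')\simeq\Hom^\bullet(\sfq^*\CE,\sfq^*\CE')$, and there are no maps to $\sfq^*\CE'$ from pullbacks of objects of weight greater than $i'$.

We compute the right-hand side of \eqref{e:sod} in $\QCoh$. Since $\sfp$ is a closed embedding, its cotangent complex $\mathbb L$ lies in degrees $\leq-1$. The adic filtration along the diagonal of $\CZ_P\times_\CZ\CZ_P$ gives a descending filtration on the fiber of $\sfp^*\sfp_*\sfq^*\CE\to\sfq^*\CE$. Its graded pieces are $\Sym^a(\mathbb L)\otimes\sfq^*\CE$ for $a\geq1$. Its terms lie in degrees that tend to $-\infty$, so only finitely many pieces contribute to any given Ext into $\sfq^*\CE'$.

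The dual of $\mathbb L$ is the sum, over the $d$ factors, of the de Rham cohomologies of the pair $(X,x)$ with coefficients in $(\fg/\fp)_\sigma$. So $\mathbb L$ has a finite filtration by pullbacks of perfect complexes of positive weight on $\CZ_M$. Therefore none of the graded pieces contributes, and \eqref{e:sod} follows.

\sssec{Step 3}
By \eqref{e:sod}, the images under $\be$ of the weight components of $\Coh_\cent(\CZ_M)$ form a semiorthogonal family of idempotent-complete subcategories. The stable subcategory that they generate is then thick, and each of its objects has a functorial finite filtration with one graded piece in each member of the family. By Step 1, $\CK$ has a finite filtration with graded pieces $\be(\CE_i)$, $i\in\mathbb Z$.

\sssec{Step 4}
It remains to bound the weights that occur. For $u\in Z_M^d(k)$, let $(\CE_i)_u$ be the fiber at $u$ of the direct image of $\CE_i$ in $\CU_M^d$. By base change, the fiber at $u$ of the direct image of $\sfq^*\CE_i$ in $U_P^d$ is $(\CE_i)_u\otimes\Sym((\fn_P^*)^{\oplus d}[1])$. Let $\CN$ be the normal space to $U_P^d$ in $U^d$ at $u$. Then $\be(\CE_i)_u$ is filtered by shifts of
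$$(\CE_i)_u\otimes\Lambda^a((\fn_P^*)^{\oplus d})\otimes\Lambda^{a'}(\CN^*).$$
Here $\fn_P^*$ has negative weights and $\CN^*$ has positive weights.

Let $i$ be maximal with $\CE_i\neq0$, and choose $u$ with $(\CE_i)_u\neq0$. Among all the graded pieces of $\CK_u$, the highest weight occurs only in $(\CE_i)_u\otimes\det(\CN^*)$. So this weight occurs in $\CK_u$, whence $i\leq\|\CK\|$. For the minimal $i$, the same argument with $\det((\fn_P^*)^{\oplus d})$ gives $i\geq-\|\CK\|$. \qed

\section{The upper bounds}\label{s:upper}

In this section we prove Theorems \ref{t:main} and \ref{t:red}. Let $\bH_P^\cent$ be the class of direct sums of objects $V\otimes\Eis_P(\CE)$ with $\CE\in\IndCoh_\cent(\LS_M)$.

\ssec{Three lemmas}

\begin{lem}\label{l:Psi}
For $\CE\in\IndCoh_\cent(\LS_M)$ we have
$$\Psi_\Nilp(V\otimes\Eis_P(\CE))\simeq V\otimes\Eis_P(\Psi_0\CE),$$
where $\Psi_0$ is the colocalization onto $\QCoh$. In particular, $\Psi_\Nilp(\bH_P^\cent)\subset\bH$.
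\end{lem}

\begin{proof}
The functor $\Psi_\Nilp$ commutes with $V\otimes-$, and with $(\pi_P)_*$ by \cite[Lemma 8.3.2]{AG1}. So it suffices to treat $\be(\CE)$, with $d=1$. This object has singular support in $Y_P$, and the nilpotent part of $Y_P$ is $Y^0=U_P\times\fn_P$. Hence $\Psi_\Nilp\be(\CE)=\Psi_{Y^0}\be(\CE)$.

The singular codifferential of $\sfp$ sends $Y^0\cap\Sing(Z)$ to the zero section, and that of $\sfq$ is injective. By \cite[Lemmas 8.4.6 and 8.4.3]{AG1}, the functor $\Psi_{Y^0}\circ\be$ factors through $\Psi_0$. Finally, $\be(\Psi_0\CE)$ already has singular support in $Y^0$, by \cite[Lemmas 8.4.2 and 8.4.5]{AG1}.
\end{proof}

The next lemma is a version of an argument of Bondal and Van den Bergh \cite{BV}.

\begin{lem}\label{l:compact}
A coherent object of $\lev{\bH}{n}$ belongs to $\lev{\bH^c}{n}$. The same holds for $\bE$ and $\bE^c$.
\end{lem}

\begin{proof}
We show by induction that a map from a compact object $\CF$ to an $n$-step extension $\CF'$ of members of $\bH$ factors through an $n$-step extension of members of $\bH^c$. For $n=1$ this holds because $\QCoh(\LS_M)$ is compactly generated by perfect complexes.

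In general, take a triangle $\CF''\to\CF'\to H$, where $H\in\bH$ and $\CF''$ is an $(n-1)$-step extension. The map $\CF\to H$ factors through some $H^c\in\bH^c$. The fiber $\CF_1$ of $\CF\to H^c$ is compact, so $\CF_1\to\CF''$ factors through an $(n-1)$-step extension $\CF_2$ of members of $\bH^c$. Then $\CF\to\CF'$ factors through the pushout $\CF\sqcup_{\CF_1}\CF_2$, which is an extension of $H^c$ by $\CF_2$. The proof for $\bE$ is identical.
\end{proof}

\begin{lem}\label{l:rep}
In the DG category $\Rep(P)$ the following hold.

\smallskip
\noindent{\em(a)} The trivial representation belongs to $\lev{\CO(P)}{\nu+1}$.

\smallskip
\noindent{\em(b)} $\CO(P/M)\in\lev{\bA}{\nu+1}$, where $\bA$ consists of the direct sums of objects $V\otimes V'$, with $V$ a representation of $G$ and $V'$ a representation of $M$.
\end{lem}

\begin{proof}
The de Rham complex of the affine space $P/M$ resolves $k$ by at most $\nu+1$ modules induced from finite-dimensional representations of $M$. Each is a summand of a finite sum of copies of $\CO(P)$. This proves (a), and shows that every $P$-module has injective dimension at most $\nu$.

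The map $\pt/P\to\pt/(G\times M)$ is quasi-affine, because its fiber is the quotient of $G$ by the unipotent radical of $P$. So every $P$-module is a quotient of a member of $\bA$, and has a left resolution by such. Since $\on{Ext}^{\nu+1}_P$ vanishes, the module is a retract of the complex formed by the first $\nu+1$ terms of the resolution.
\end{proof}

\ssec{Objects on a thickened parabolic locus}

\begin{prop}\label{p:kernel}
For every $\CF'\in\IndCoh(Z/P)$ and $N\geq1$ we have
$$(\pi_P)_*(\CO_{Y_P^{(N)}}\otimes\CF')\in\lev{\bH_P^\cent}{n(N)},\qquad n(N)=(\nu+1)^2\bigl(2(N+2r)h+1\bigr).$$
\end{prop}

\begin{proof}
By Serre duality, continuous endofunctors of $\IndCoh(Z)$ correspond to objects of $\IndCoh(Z^2)$. The functor $\CO_{Y_P^{(N)}}\otimes-$ corresponds to
$$\CK=\CO_{Y_P^{(N)}}\otimes\Delta_*\omega_Z.$$
This kernel is coherent, and equivariant for the diagonal action of $P$. By \cite[Lemma 7.1.4]{AG1}, its singular support lies in the diagonal of $\Sing(Z)^2$, up to the sign of $A$. It lies in $Y_P$ on the first factor, and hence in $Y_P^2$. By Lemma \ref{l:est}, $\|\CK\|\leq(N+2r)h$.

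Apply Proposition \ref{p:filt} with $d=2$, and then forget the equivariance. Let $\be'$ denote pull-push along $Z_M\leftarrow Z_P\to Z$. By \cite[Lemma 4.6.4]{AG1}, the graded pieces of $\CK$ are images under $\be'\otimes\be'$ of objects of $\IndCoh_\cent(Z_M)\otimes\IndCoh_\cent(Z_M)$. Evaluate the corresponding functors on $\CF'|_Z$. We find that $\CO_{Y_P^{(N)}}\otimes\CF'|_Z$ is an extension of at most $2(N+2r)h+1$ objects $\be'(\CE')$, with $\CE'\in\IndCoh_\cent(Z_M)$.

Now take the direct image along $Z\to Z/P$. The object $\CO_{Y_P^{(N)}}\otimes\CF'|_Z$ goes to $\CO(P)\otimes\CO_{Y_P^{(N)}}\otimes\CF'$. The object $\be'(\CE')$ goes to $\CO(P/M)\otimes\be(\CE)$, where $\CE\in\IndCoh_\cent(\LS_M)$ is the direct image of $\CE'$. To see this, use base change for $Z_P\to Z_P/M$ and the projection formula for $Z_P/M\to Z_P/P$.

The proposition now follows from the two parts of Lemma \ref{l:rep}, because
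$$(\pi_P)_*(V\otimes V'\otimes\be(\CE))\simeq V\otimes(\pi_P)_*\be(V'\otimes\CE).\qedhere$$
\end{proof}

\ssec{Proof of Theorem \ref{t:main}}

\sssec{}
Let $N=cr$ and $\CF\in\IndCoh(\LS_G)$. By Theorem \ref{t:nilp}, $\CF$ is a retract of the cone of $\CI_N^{\otimes m}\otimes\CF\to\CF$. This cone is an extension of the $m$ objects
\begin{equation}\label{e:pieces}
\CA_N\otimes\CI_N^{\otimes a}\otimes\CF\simeq\bigoplus_P\,(\pi_P)_*\Bigl(\CO_{Y_P^{(N)}}\otimes\pi_P^*(\CI_N^{\otimes a}\otimes\CF)\Bigr),\qquad0\leq a<m.
\end{equation}

By Proposition \ref{p:kernel}, $\CF\in\lev{\bigcup_P\bH_P^\cent}{m\cdot n(N)}$. If $\CF$ has nilpotent singular support, we apply $\Psi_\Nilp$, and Lemma \ref{l:Psi} gives $\CF\in\lev{\bH}{m\cdot n(N)}$. The numbers $m$, $c$, $h$, $\nu$ depend only on $G$, and $r=(2g+1)\dim G$. Together with Lemma \ref{l:compact}, this proves (a); the opposite inclusions follow from \cite[Proposition 13.2.6]{AG1}.

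\sssec{}
Suppose now that $\CF\in\Coh_\Nilp(\LS_G)$. By Lemma \ref{l:est}, the coherent object in parentheses in \eqref{e:pieces} has $\|\cdot\|\leq m(N+r)h+w(\CF)$. Apply Proposition \ref{p:filt} to it, with $d=1$. We find that $\CF$ is a retract of an extension of at most
$$m\bigl(2m(N+r)h+2w(\CF)+1\bigr)$$
objects $\bigoplus_P\Eis_P(\CE_P)$, with $\CE_P\in\Coh_\cent(\LS_M)$. Lemmas \ref{l:Psi} and \ref{l:compact} now give (b). \qed

\ssec{Proof of Theorem \ref{t:red}}

In this subsection ``bounded'' means bounded in terms of $G$ and $X$.

\sssec{}
To estimate $\ell$, it suffices by Lemma \ref{l:Psi} to build each object $\CF=i_*\CF'$ from the classes $\bH_P^\cent$, $P\neq G$, in a bounded number of steps.

Regard the structure sheaf $\CO_\red$ of $\LS_G^\red$ as a perfect algebra on $U/G$. Then $\CF$ is a module over it, and hence a retract of $\CO_\red\otimes\CF$. By Lemma \ref{l:jac}, $\CF$ is a retract of $\CQ\otimes\CF$, where $\CQ=\on{Kos}(s)\otimes\CO_\red$.

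The support of $\CQ$ consists of the points $(\sigma,A)\in\Sing(Z)$ with $\sigma$ reducible. Each of them is in the image of $\wt Y_P$ for some $P\neq G$. Indeed, if $A$ is central, any reduction of $\sigma$ to a proper parabolic will do. If $A$ is not central, a parabolic adapted to $A$ is proper and contains the differential Galois group of $\sigma$.

Apply \cite[Proposition 8.4.19]{AG1} to the proper map of smooth stacks
$$\bigsqcup_{P\neq G}Y_P/(P\times\Gm)\to\CW_G.$$
It shows that $\CQ$ lies in the thick subcategory generated by objects $(\pi_P)_*\CM$, with $P\neq G$ and $\CM$ a module over $\CO_{Y_P}$. The object $(\pi_P)_*\CM\otimes\CF$ is a retract of $(\pi_P)_*(\CO_{Y_P}\otimes\CM\otimes\pi_P^*\CF)$, to which Proposition \ref{p:kernel} applies with $N=1$. Since $\CQ$ does not depend on $\CF$, the total number of steps is bounded.

\sssec{}
To estimate $\tau$, it suffices to bound it on $\bH^\pr$. The object $V\otimes\Eis_P(\CE)$ is a retract of a direct image from the separated DG scheme $Z'=G\times^PZ_P$, which is a $G$-torsor over $\LS_P$.

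The kernel $\Delta_*\omega_{Z'}$ of the identity functor is coherent. So it has a finite filtration by direct images from the reduced scheme of $Z'\times Z'$. Hence every object of $\IndCoh(Z')$ is an extension of a bounded number of direct images from the reduced scheme of $Z'$. For $P\neq G$, that scheme maps to $\LS_G^\red$. \qed

\section{The lower bounds}\label{s:lower}

In this section $G$ is not a torus. We prove Theorem \ref{t:sharp} by taking the fiber at one point of $\Sing(Z)$: the trivial local system, together with a regular nilpotent element $e$.

\ssec{A functor to Clifford modules}

\sssec{}
The augmented de Rham algebra of $X$ is formal \cite{DGMS}. Write $\mathsf H=H^1_{\rm dR}(X)$. Then the formal completion of $Z_H$ at the trivial local system is governed, functorially and $H$-equivariantly, by the graded Lie algebra
$$L_\fh=(\mathsf H\otimes\fh)[-1]\oplus\fh[-2],\qquad[\alpha\otimes a,\beta\otimes a']=(\alpha\cup\beta)\,[a,a'].$$
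Let $R_\fh$ be its enveloping algebra. Ind-coherent sheaves on the completion are $R_\fh$-modules, with $!$-pullback given by restriction and direct image by induction (\cite[Chapter 7]{GR}). So $!$-restriction defines a functor
$$\Phi_H:\IndCoh(\LS_H)\to(R_\fh\text{-mod})^H.$$
It is an equivalence on objects supported at the trivial local system. Write $\mathsf S=\Sym(\fg[-2])\subset R_\fg$. By \cite[Lemma 6.1.3]{AG1}, the support of $\Phi_G(\CF)$ over $\mathsf S$ lies in the singular support of $\CF$, with equality for objects supported at the trivial local system.

The horizontal reductions of the trivial local system are constant. Hence base change gives, up to a twist of $\CE$ by a shifted line bundle,
\begin{equation}\label{e:ind}
\Phi_G(\Eis_P(\CE))\simeq\Gamma\Bigl(G/P,\ \bigl(R_\fg\underset{R_\fp}\otimes\Phi_M(\CE)\bigr)^\sim\Bigr),
\end{equation}
where $(-)^\sim$ is the sheaf associated with a $P$-module.

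\sssec{}
Let $\mathsf K=k[t^{\pm1}]$ with $\deg t=2$. Make it an $\mathsf S$-algebra by $a\mapsto\langle e,a\rangle t$. Then $\on{Cl}=\mathsf K\otimes_{\mathsf S}R_\fg$ is a Clifford algebra on $\mathsf H\otimes\fg$, free over $\mathsf K$. Define
$$\Phi_e(\CF)=H^\bullet\bigl(\mathsf K\underset{\mathsf S}\otimes\Phi_G(\CF)\bigr).$$
This is a graded $\on{Cl}$-module with a compatible action of $\Ga=\exp(ke)$. The functor $\Phi_e$ is homological and commutes with direct sums. We have $\Phi_e(V\otimes\CF)=V\otimes\Phi_e(\CF)$, where $\on{Cl}$ acts on the second factor and $\Ga$ acts diagonally.

\sssec{}
We recall some consequences of Kostant's results \cite{Ko}. The map $\wt\fg=G\times^B\fb\to\fg$ is flat over the regular locus. Its fiber $\CB_e$ over $e$ is identified, by the projection $\wt\fg\to\ft$, with the spectrum of the coinvariant algebra of the Weyl group. This algebra vanishes in degrees greater than $\nu$.

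The centralizer of $e$ in $[\fg,\fg]$ has a basis $z_1,\dots,z_l$ that is homogeneous for the principal grading, in which $\deg e=1$. The degrees of the $z_a$ are the exponents, and their sum is $\nu$.

Over the regular part of $\wt\fg$, the centralizers form a subbundle of the tautological bundle of Borel subalgebras, as one checks on the dense regular semisimple locus. So $z_a$ is a section of the tautological bundle over $\CB_e$. Let $\bar z_a\in\ft\otimes\CO(\CB_e)$ be its projection. By equivariance under the principal cocharacter, $\bar z_a$ is homogeneous of degree $\deg z_a$ in the coinvariant algebra.

The elements $\alpha\otimes z_a$ are central in $\on{Cl}$ in the graded sense, because $\langle e,[z_a,\fg]\rangle=0$. Choose a basis $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\mathsf H$, and set
$$\Theta_i=\prod_{a=1}^l(\alpha_i\otimes z_a)(\beta_i\otimes z_a)\in\on{Cl},\qquad i=1,\dots,g.$$

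\begin{prop}\label{p:kill}\hfill

\smallskip
\noindent{\em(a)} Each $\Theta_i$ annihilates $\Phi_e(\CF)$ for all $\CF\in\bH$.

\smallskip
\noindent{\em(b)} There exists $n_0$ such that the $n_0$-th power of $e\in\on{Lie}(\Ga)$ annihilates $\Phi_e(\CF)$ for all $\CF\in\bE$.
\end{prop}

\begin{proof}
In both parts we can assume that $\CF=\Eis_P(\CE)$ with $\CE\in\QCoh(\LS_M)$. On the singular support of $\CF$, the element $A$ lies in the closed cone $G\cdot\fn_P$. For $P\neq B$ this cone does not contain $e$, and so $\Phi_e(\CF)=0$.

Let $P=B$. Represent $\Phi_T(\CE)$ by a $T$-equivariant semi-free $R_\ft$-module $E$. By the PBW theorem, $R_\fg\otimes_{R_\fb}E$ is a semi-free module over $\Sym((\fg/\fn_B)[-2])$, the algebra of functions on $\fb$. So the associated sheaf is a K-flat module over the functions on $\wt\fg$. By \eqref{e:ind} and the flatness of $\wt\fg\to\fg$ at $e$, the module $\Phi_e(\CF)$ is the cohomology of the non-derived restriction of this sheaf to $\CB_e\times\Spec\mathsf K$. That complex is generated over $\on{Cl}$ by $\Gamma(\CB_e,E^\sim)$.

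On these generators, $\alpha\otimes z_a$ acts through $\alpha\otimes\bar z_a\in R_\ft\otimes\CO(\CB_e)$. Hence $\Theta_i$ acts through an element whose coefficients have degree $2\nu>\nu$ in $\CO(\CB_e)$, that is, by zero. Since $\Theta_i$ is central, it annihilates the whole complex. This proves (a).

As a $\Ga$-module, the complex is a quotient of a direct sum of modules $\on{Cl}/(t-1)\otimes\Gamma(\CB_e,\CO(\mu))$, for characters $\mu$ of $T$. These all have dimension $n_0=2^{2g\dim G}\dim\CO(\CB_e)$, which proves (b).
\end{proof}

\ssec{Proof of Theorem \ref{t:sharp}}

\sssec{}
Let $\CF_0$ be the object supported at the trivial local system with
$$\Phi_G(\CF_0)=R_\fg\underset{\mathsf S^G}\otimes k.$$
This is the Koszul complex of $R_\fg$ on the basic invariant polynomials. So $\CF_0$ is coherent and has nilpotent singular support. The invariants vanish at $e$, so $\Phi_e(\CF_0)$ is the tensor product of $\on{Cl}$ with an exterior algebra. In particular, it contains $\on{Cl}$ equivariantly.

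\sssec{}
By Proposition \ref{p:kill}(a) and the long exact sequences, the product $\Theta_1\cdots\Theta_g$ annihilates $\Phi_e(\CF)$ for every $\CF\in\lev{\bH}{g}$. It is a product of linearly independent generators of $\on{Cl}$, and so is non-zero. Hence $\CF_0\notin\lev{\bH}{g}$. This proves (a).

\sssec{}
Let $V_j$ be the irreducible representation with highest weight $2j\rho$. Its weights grow linearly in $j$, and hence $w(V_j\otimes\CF_0)$ is bounded by a constant multiple of $j$.

We have $e^j\neq0$ on $V_j$, and $\Phi_e(V_j\otimes\CF_0)$ contains the $\Ga$-submodule $V_j\otimes1$. If $V_j\otimes\CF_0\in\lev{\bE}{n}$, then $e^{nn_0}$ annihilates this submodule by Proposition \ref{p:kill}(b). Therefore $n>j/n_0$, which proves (b). \qed

\end{document}
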